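\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{egs}[thm]{Examples}
\setenumerate[1]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\D}{\mathscr{D}}
\newcommand{\Top}{\mathscr{T}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\lZ}{\mathbb{Z}}
\newcommand{\lF}{\mathbb{F}}
\newcommand{\lS}{\mathbb{S}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\Khat}{\widehat{K}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Hom}{Hom}

\title{Completeness of abstract tilting theory for finite posets}
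\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groth and \v{S}\v{t}ov\'{\i}\v{c}ek prove that two shapes have the same representations in all stable homotopy theories by enlarging both to a common shape, using zero objects and bicartesian squares. We show that this method is complete for finite posets: any two strongly stably equivalent finite posets are related in this way, in finitely many steps. Moreover, up to suspension, every equivalence between their spectral representations is a single generalized reflection. This gives a Morita theorem for strong stable equivalence whose criterion involves only finite posets and integral homology.

We also show that a finite poset is fractionally Calabi--Yau in every stable derivator if and only if it is twisted fractionally Calabi--Yau over every finite prime field.
\end{abstract}

\maketitle
\tableofcontents

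\section{Introduction}

A Morita theory has two halves. One constructs equivalences from concrete data, and the other shows that whenever an equivalence exists, one can be constructed in this way. For derived categories of algebras the data are two-sided tilting complexes, and the second half is due to Rickard \cite{Ric91}.

Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS} call two small categories $A$ and $B$ \emph{strongly stably equivalent} if there are equivalences $\D^A\simeq\D^B$ for all stable derivators $\D$, pseudo-natural in exact morphisms. Such a statement holds at once over all rings, schemes and ring spectra. Their proofs in \cite{GS} follow one pattern. Both shapes are embedded in a larger one, and a diagram on either is extended by adding zero objects, pushouts and pullbacks. Stability then shows that the two procedures produce the same diagrams. This supplies the first half of a Morita theory. The aim of this paper is to supply the second half for all finite posets.

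The concrete data are as follows. A \emph{bridge} from $A$ to $B$ is a finite poset $K$ with a monotone map to $\{0<1<2\}$ whose fibers are $A$, some poset $Z$, and $B$. It defines a morphism $R_K\colon\D^A\to\D^B$: extend by zero over $Z$, take the left Kan extension to $K$, and restrict to $B$. Over the integers, $R_K$ is given by a complex of bimodules $C(K)$. Its component at $a<b$ is the augmented chain complex of the poset $\{z\in Z\mid a<z<b\}$, shifted up by one, and its other components vanish.

\begin{thmA}
The following are equivalent for finite posets $A$ and $B$.
\begin{enumerate}
\item $A$ and $B$ are strongly stably equivalent.
\item The $\infty$-categories $\Sp^A$ and $\Sp^B$ of diagrams of spectra are equivalent.
\item There is a bridge $K$ from $A$ to $B$ such that $C(K)$ is a two-sided tilting complex over $\lZ$.
\item There is a finite poset $\Khat$ containing $A$ and $B$ which can be built from each of them by adding one zero object, pushout or pullback at a time, so that in every stable derivator the two constructions produce the same diagrams.
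\end{enumerate}
Moreover, every equivalence $\Sp^A\to\Sp^B$ has the form $\Sigma^{-n}R_K$ with $K$ as in \textup{(iii)}, and $\Khat$ can be chosen to induce $R_K$.
\end{thmA}

This is proved in Theorems~\ref{thm:morita} and~\ref{thm:squares}. Condition (i) quantifies over all stable derivators, including those which are not strong or have no model. Condition (iii) replaces it by a finite certificate which is checked by linear algebra over $\lZ$.

One of the applications in \cite{GS} is that the Calabi--Yau dimension $\frac23$ of the trivalent source is a formal consequence of stability. We determine all finite posets with a property of this kind. Each finite poset has a Serre morphism $\lS\colon\D^A\to\D^A$, which over a field is the derived Nakayama functor.

\begin{thmB}
The following are equivalent for a non-empty finite poset $A$.
\begin{enumerate}
\item For every prime $p$, the incidence algebra $\lF_pA$ is twisted fractionally Calabi--Yau.
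\item There are $m\geq1$ and $n\geq0$ such that $\lS^m\cong\Sigma^n$ on $\D^A$ for every stable derivator $\D$.
\end{enumerate}
\end{thmB}

No uniformity in $p$ is assumed in (i). For lattices the algebraic period is preserved (Theorem~\ref{thm:CY}). In particular, Rognerud's theorem on Tamari lattices \cite{Rog21} holds in every stable homotopy theory. For further fractionally Calabi--Yau posets, known and conjectured, see \cite{Kle26,Cha23}.

Let us compare this with earlier work. Sufficient conditions for universal equivalences, all descending from the reflection functors of \cite{BGP73}, were given by Ladkani \cite{Lad07} for abelian categories, in \cite{GS,GS16a,GS18} for derivators, and by Dyckerhoff, Jasso and Walde \cite{DJW21} for stable $\infty$-categories. Bridges are close in spirit to the gluing constructions in these papers. The closest precedent is \cite{GS16b}, where composites of Kan extensions are represented by spectral bimodules. Proposition~\ref{prop:transfer} is a version of that idea, and we do not regard the equivalence of (i) and (ii) in Theorem~A as the new point. What is new is the passage back from an arbitrary invertible bimodule to a finite poset, in a form which can be read from both ends. The tools for this are classical: spectral Morita theory \cite{SS03}, mapping cylinders of posets \cite{Tho79,BM08}, and Quillen's Theorem~A \cite{Qui73}.

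Our results are not a classification. We give no bound on the size of a bridge, and hence no decision procedure for strong stable equivalence. We also leave open whether a single field suffices in Theorem~B.

The paper is organized as follows. In \S\ref{sec:review} we collect the facts that we use and prove a transfer principle. In \S\ref{sec:bridges} we study bridges, and in \S\ref{sec:realize} we show that they realize all finite bimodules up to suspension. The Morita theorem is proved in \S\ref{sec:morita} and refined to bicartesian squares in \S\ref{sec:squares}. In \S\ref{sec:CY} we treat the fractionally Calabi--Yau property.

\section{Review of derivators and spectral bimodules}\label{sec:review}

We use the conventions of \cite[\S\S2--5]{GS}. Derivators are defined on all small categories and are not assumed to be strong. We write $\D^A(I)=\D(A\times I)$. The derivator of a ring $\Lambda$ is $\D_\Lambda$, and $\Top$ is the derivator of pointed spaces. The symbol $\Sp$ denotes both the $\infty$-category of spectra and its derivator, and $\sph$ is the sphere spectrum. The realization of the nerve of a poset $P$ is $|P|$. A \textbf{sieve} in a poset is a downward closed subset, and a \textbf{cosieve} is an upward closed one.

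We use the following results.
\begin{enumerate}[label=(F\arabic*)]
\item Kan extensions along fully faithful functors are fully faithful. In a pointed derivator, right Kan extension along a sieve is an equivalence onto the diagrams vanishing outside the sieve. The same holds for left Kan extension along a cosieve \cite[Propositions~1.20 and~1.23]{Gro13}.
\item Exact morphisms of stable derivators preserve limits and colimits over finite posets \cite[Theorem~7.1]{PS16}. By the pointwise formulas, they preserve Kan extensions along maps of finite posets.
\item Let $y_A\in\Top^{A\op}(A)$ be given by $y_A(a,a')=A(a,a')_+$. For every pointed derivator $\D$, evaluation at $y_A$ is an equivalence from the category $\Hom_!(\Top^{A\op},\D)$ of cocontinuous morphisms to $\D(A)$ \cite[\S\S3--4]{Cis08}.
\item An equivalence between the derivators of two combinatorial model categories is induced, up to isomorphism, by a zig-zag of Quillen equivalences \cite{Ren09}.
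\item Colimit preserving functors $\Phi\colon\Sp^A\to\Sp^B$ of $\infty$-categories are equivalent to \textbf{bimodules} $M\in\Sp^{A\op\times B}$, by means of $M(a,b)=\Phi(a_!\sph)_b$. This follows from \cite[Theorem~5.1.5.6]{HTT} and \cite[Corollary~1.4.4.5]{HA}.
\end{enumerate}

From now on $A$ and $B$ are finite posets. A bimodule is \textbf{finite} if all its values are finite spectra. The bimodule of an equivalence is finite. Indeed, equivalences preserve compact objects, and the compact objects of $\Sp^B$ lie in the thick subcategory generated by the diagrams $b_!\sph$.

\begin{defn}
A \textbf{colimit construction} $F$ from $A$ to $B$ is a finite composite of restrictions, left Kan extensions, and right Kan extensions along sieves, all taken along maps of finite posets. It defines a morphism $F\colon\D^A\to\D^B$ for each pointed derivator $\D$. Its \textbf{kernel} is $N_F=F(y_A)\in\Top(A\op\times B)$.
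\end{defn}

The suspension is an example. By (F1), colimit constructions commute with cocontinuous morphisms of pointed derivators. By (F2), they are pseudo-natural in exact morphisms of stable derivators. The values of $N_F$ have the homotopy type of finite complexes, and the bimodule of $F\colon\Sp^A\to\Sp^B$ is $\Sigma^\infty N_F$.

\begin{prop}\label{prop:transfer}
Let $F$ and $G$ be colimit constructions from $A$ to $B$ which induce equivalent functors $\Sp^A\to\Sp^B$. Then $F\cong G\colon\D^A\to\D^B$ for every stable derivator $\D$.
\end{prop}

\begin{proof}
A mapping space between diagrams on a finite poset is a finite limit of mapping spaces between their values. Since $N_F$ has finite values, it follows that
\[
[\Sigma^\infty N_F,\Sigma^\infty N_G]\cong\operatorname{colim}_k\,[\Sigma^kN_F,\Sigma^kN_G].
\]
So for some $k\geq2$ there is a map $\Sigma^kN_F\to\Sigma^kN_G$ which is stably an equivalence. Its components are homology isomorphisms of simply connected spaces, so it is an isomorphism in $\Top(A\op\times B)$.

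Let $\mathscr H$ be the prederivator $I\mapsto\Hom_!(\Top^{A\op},\D^I)$. By (F3), evaluation at $y_A$ is an equivalence $e\colon\mathscr H\to\D^A$. Colimit constructions commute with cocontinuous morphisms, so $\Sigma^kFe$ is isomorphic to evaluation at $\Sigma^kN_F$, and likewise for $G$. Hence $\Sigma^kFe\cong\Sigma^kGe$, and we can cancel the equivalences $\Sigma^k$ and $e$.
\end{proof}

\section{Bridges and generalized reflections}\label{sec:bridges}

In this section we attach an adjunction to each bridge and compute its kernel.

\begin{defn}
A \textbf{bridge} from $A$ to $B$ is a finite poset $K$ with a monotone map $K\to\{0<1<2\}$ whose fibers over $0$ and $2$ are identified with $A$ and $B$. We write $Z$ for the fiber over $1$, and put
\[
P=A\cup Z,\qquad Q=Z\cup B,\qquad Z_{ab}=\{z\in Z\mid a<z<b\}.
\]
\end{defn}

The inclusions $i\colon A\to P$ and $j\colon P\to K$ are sieves. The inclusions $i'\colon B\to Q$ and $j'\colon Q\to K$ are cosieves. For a pointed derivator $\D$, let $\D^K_0\subseteq\D^K$ consist of the diagrams vanishing on $Z$. By (F1) we have fully faithful morphisms
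\[
\lambda=j_!i_*\colon\D^A\to\D^K_0\qquad\text{and}\qquad\rho=j'_*i'_!\colon\D^B\to\D^K_0.
\]
Their essential images consist of the objects of $\D^K_0$ which are left Kan extended from $P$, respectively right Kan extended from $Q$. We define
\[
R_K(X)=(\lambda X)|_B\qquad\text{and}\qquad R_K^!(Y)=(\rho Y)|_A.
\]
Note that $R_K$ is a colimit construction.

\begin{lem}\label{lem:adjoint}
The morphism $R_K$ is left adjoint to $R_K^!$. It is an equivalence if and only if $\lambda$ and $\rho$ have the same essential image.
\end{lem}

\begin{proof}
For $Y\in\D^K_0$ we have $j^*Y\cong i_*(Y|_A)$, and hence
\[
\Hom(\lambda X,Y)\cong\Hom(i_*X,j^*Y)\cong\Hom(X,Y|_A).
\]
Thus $\lambda$ is left adjoint to the restriction $\D^K_0\to\D^A$. Dually, $\rho$ is right adjoint to the restriction $\D^K_0\to\D^B$. Composing the two adjunctions gives the first claim.

The unit of the composite adjunction is the restriction to $A$ of the unit $\lambda X\to\rho((\lambda X)|_B)$. The latter map is always invertible on $Q$. So the unit of $(R_K,R_K^!)$ is invertible if and only if the image of $\lambda$ is contained in that of $\rho$. Dually, the counit is invertible if and only if the other inclusion holds.
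\end{proof}

\begin{lem}\label{lem:kernel}
The kernel of $R_K$ is the diagram
\[
(a,b)\mapsto\cof\bigl(|Z_{ab}|_+\to K(a,b)_+\bigr).
\]
\end{lem}

\begin{proof}
Consider the set-valued functor $h(a,p)=K(a,p)$ on $A\op\times P$. Let $h'\subseteq h$ be the subfunctor which agrees with $h$ for $p\in Z$ and is empty for $p\in A$. Then $i_*y_A$ is the cofiber of $h'_+\to h_+$.

The value of $j_!$ at $b$ is the homotopy colimit over $\{p\in P\mid p<b\}$. The homotopy colimit of a set-valued functor is the nerve of its category of elements. For $h'(a,-)$ this category is $Z_{ab}$. For $h(a,-)$ it is $\{p\in P\mid a\leq p<b\}$, which has the least element $a$ if $a<b$ and is empty otherwise. These identifications are natural in $a$ and $b$.
\end{proof}

Taking reduced integral chains of this kernel gives the complex $C(K)$ of the introduction. It is a \textbf{two-sided tilting complex} precisely when $R_K\colon\D_\lZ^A\to\D_\lZ^B$ is an equivalence. In this case we call $K$ a \textbf{reflection}.

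\begin{egs}\leavevmode
\begin{enumerate}
\item Let $A=\{a\}$ and $B=\{b\}$, with $a$ the least and $b$ the greatest element of $K$. The kernel is the unreduced suspension of $|Z|$. If $Z$ consists of two incomparable elements, then $R_K=\Sigma$.
\item Let $A=\{a_0<a_1\}$, $B=\{b_0<b_1\}$ and $Z=\{z\}$, with $a_1<b_0$ and $a_0<z<b_1$. Then $R_K$ sends $x\to y$ to the map from $y$ to the cofiber.
\item Let $C$ be the poset with $s<m<x<t$ and $m<y<t$. Put $A=C\setminus\{t\}$, $B=C\setminus\{m\}$ and $Z=\emptyset$. On the disjoint union $K$, declare $a<b$ whenever $a\leq b$ in $C$. Then $R_K$ is the equivalence between a quiver of type $D_4$ and the commutative square from \cite[\S9]{GS}.
\end{enumerate}
\end{egs}

\section{Realizing bimodules by bridges}\label{sec:realize}

We now show that bridges account for all finite bimodules up to suspension. We first model a diagram of spectra by a labeled poset. Given a map of finite posets $\ell\colon W\to T$, write $W_t=\{w\in W\mid\ell(w)\leq t\}$.

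\begin{lem}\label{lem:labeled}
Let $T$ be a finite poset and let $M\in\Sp^T$ have finite values. There are $n\geq0$, a $T$-diagram $X$ of pointed spaces, and a map of finite posets $\ell\colon W\to T$ such that $\Sigma^\infty X\simeq\Sigma^nM$ and such that $X$ is equivalent to $t\mapsto|W_t|$ as a diagram of unpointed spaces.
\end{lem}

\begin{proof}
Choose a linear extension of $T$, and let $t$ be the first element with $M(t)\neq0$. The cofiber of $t_!M(t)\to M$ has finite values and vanishes at $t$ and at all earlier elements. By induction, $M$ is obtained from $0$ by forming finitely many cofibers of maps out of diagrams $t_!\Sigma^d\sph$.

A map $t_!\Sigma^d\sph\to\Sigma^\infty X$ is an element of the stable homotopy group $\pi_d^s(X(t))$, so it comes from a map of spaces after sufficiently many suspensions. By a second induction, $\Sigma^nM\simeq\Sigma^\infty X$ for some $n$, where $X$ is obtained from the constant diagram $\ast$ by forming finitely many cofibers of maps out of diagrams $t_!S^d$ with $d\geq1$.

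We construct $W$ along with $X$. For $X=\ast$ take $W=T$ and $\ell=\mathrm{id}$. Each $W_t$ then has a greatest element, so it is contractible. Now suppose that $(W,\ell)$ models $X$, and let $X'$ be the cofiber of the map given by $\varphi\colon S^d\to X(t)$. As an unpointed diagram, $X'$ is the homotopy pushout of
\[
X\longleftarrow T(t,-)\times S^d\longrightarrow T(t,-).
\]
By simplicial approximation, the free homotopy class of $\varphi$ is represented by a monotone map $\varphi\colon S\to W_t$, where $S$ is the face poset of a triangulation of $S^d$. Put $W'=W\sqcup S\sqcup\{c\}$, with the additional relations
\[
w<s\ \text{ if }w\leq\varphi(s),\qquad c<s\ \text{ for all }s\in S.
\]
Give all new elements the label $t$. The labeling remains monotone, because $w\leq\varphi(s)$ implies $\ell(w)\leq t$.

If $u\not\geq t$, then $W'_u=W_u$. If $u\geq t$, then $W'_u$ is the Grothendieck construction of $W_u\leftarrow S\to\{c\}$, in its contravariant form. By Thomason's theorem \cite{Tho79}, its nerve is the homotopy pushout of $|W_u|\leftarrow|S|\to\ast$, naturally in $u$. Thus $W'$ models $X'$.
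\end{proof}

For $T=A\op\times B$ the labels in $A$ are order-reversing, so $W$ cannot yet be placed between $A$ and $B$. Passing to intervals corrects the variance.

\begin{thm}\label{thm:realize}
For every finite bimodule $M\in\Sp^{A\op\times B}$ there are $n\geq1$ and a bridge $K$ from $A$ to $B$ such that the bimodule of $R_K$ is $\Sigma^nM$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:labeled} to get $\Sigma^\infty X\simeq\Sigma^{n-1}M$ and $\ell=(\alpha,\beta)\colon W\to A\op\times B$. Thus $\alpha\colon W\to A$ reverses the order, $\beta\colon W\to B$ preserves it, and
\[
W_{(a,b)}=\{w\in W\mid a\leq\alpha(w),\ \beta(w)\leq b\}.
\]
Let $Z$ be the poset of intervals of $W$ under inclusion. Its elements are the pairs $(v,w)$ with $v\leq w$, and $(v,w)\leq(v',w')$ means $v'\leq v\leq w\leq w'$. Both $(v,w)\mapsto\alpha(v)$ and $(v,w)\mapsto\beta(w)$ are monotone. We therefore obtain a bridge $K=A\sqcup Z\sqcup B$ by declaring
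\[
a<(v,w)\ \text{ if }a\leq\alpha(v),\qquad(v,w)<b\ \text{ if }\beta(w)\leq b,\qquad a<b\ \text{ always.}
\]

If $(v,w)\in Z_{ab}$, then $\beta(v)\leq\beta(w)\leq b$. So there is a monotone map
\[
\pi\colon Z_{ab}\to W_{(a,b)}\op,\qquad(v,w)\mapsto v,
\]
natural in $(a,b)$. For $v_0\in W_{(a,b)}$, the comma poset $(\pi/v_0)$ consists of the $(v,w)\in Z_{ab}$ with $v_0\leq v$. It is contracted by the zig-zag of monotone self-maps
\[
(v,w)\leq(v_0,w)\geq(v_0,v_0).
\]
By Quillen's Theorem~A \cite{Qui73}, $\pi$ is a homotopy equivalence. Hence the diagram $(a,b)\mapsto|Z_{ab}|$ is equivalent to $X$.

Each $K(a,b)$ is a point. By Lemma~\ref{lem:kernel}, the bimodule of $R_K$ is therefore the cofiber of the map $\Sigma^\infty_+X\to\Sigma^\infty_+\ast$. The base point of $X$ splits this map, so its fiber is $\Sigma^\infty X$. Its cofiber is thus $\Sigma\Sigma^\infty X\simeq\Sigma^nM$.
\end{proof}

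\begin{rmk}
The suspension cannot be omitted. Every $R_K$ preserves connective spectra, so $\Omega$ is not of this form.
\end{rmk}

\section{A Morita theorem for strong stable equivalences}\label{sec:morita}

We first show that the invertibility of $R_K$ is detected by ordinary homology.

\begin{prop}\label{prop:reflection}
The following are equivalent for a bridge $K$.
\begin{enumerate}
\item $R_K$ is an equivalence for every stable derivator.
\item $R_K$ is an equivalence for $\Sp$.
\item $R_K$ is an equivalence for $\D_\lZ$, that is, $K$ is a reflection.
\item $R_K$ is an equivalence for $\D_{\lF_p}$ for every prime $p$.
\end{enumerate}
In this case $R_K$ is a strong stable equivalence with inverse $R_K^!$.
\end{prop}

\begin{proof}
Condition (i) implies the others. Assume (iii) or (iv). Consider the cofibers of the unit at $a_!\sph$ and of the counit at $b_!\sph$. They are diagrams of finite spectra. By (F2), the adjunction commutes with the exact morphisms $\Sp\to\D_\lZ$ and $\Sp\to\D_{\lF_p}$. So these finite spectra have trivial integral homology, or trivial homology modulo every prime. In either case they vanish. Both $R_K$ and $R_K^!$ preserve colimits of spectra, since they involve only finite limits and colimits. The objects $a_!\sph$ and $b_!\sph$ generate, and (ii) follows.

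Assume (ii). The inverse of $R_K$ on spectra has a finite bimodule. By Theorem~\ref{thm:realize} there are $n\geq 1$ and a bridge $K'$ from $B$ to $A$ with
\[
R_{K'}R_K\simeq\Sigma^n\qquad\text{and}\qquad R_KR_{K'}\simeq\Sigma^n
\]
on spectra. These are identities between colimit constructions. By Proposition~\ref{prop:transfer} they hold in every stable derivator, which gives (i). The last sentence follows from (F2) and Lemma~\ref{lem:adjoint}.
\end{proof}

\begin{thm}\label{thm:morita}
The following are equivalent for finite posets $A$ and $B$.
\begin{enumerate}
\item $A$ and $B$ are strongly stably equivalent.
\item The $\infty$-categories $\Sp^A$ and $\Sp^B$ are equivalent.
\item There is a reflection from $A$ to $B$.
\end{enumerate}
Every equivalence $\Sp^A\to\Sp^B$ is equivalent to $\Sigma^{-n}R_K$ for some $n$ and some reflection $K$.
\end{thm}

\begin{proof}
Condition (i) gives an equivalence between the derivators $\Sp^A$ and $\Sp^B$, and (F4) then gives (ii). Let $\Phi$ be an equivalence as in (ii). Its bimodule is finite, so Theorem~\ref{thm:realize} yields a bridge with $R_K\simeq\Sigma^n\Phi$. By Proposition~\ref{prop:reflection} this bridge is a reflection. The same proposition shows that (iii) implies (i).
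\end{proof}

We can now say exactly which integral tilting complexes are formal consequences of stability. The tilting complex of a strong stable equivalence $\Phi$ is the image of the identity bimodule $\lZ A\in\D_\lZ^A(A\op)$ under the component of $\Phi$ at $\D_\lZ$.

\begin{cor}
A two-sided tilting complex over $\lZ$ between finite posets is the tilting complex of a strong stable equivalence if and only if it is quasi-isomorphic to a shift of $C(K)$ for some bridge $K$.
\end{cor}

\begin{proof}
If it is a shift of $C(K)$, then $K$ is a reflection, and the corresponding shift of $R_K$ is the required equivalence. Conversely, let $\Phi$ be a strong stable equivalence. Its component at $\Sp$ is some $\Sigma^{-n}R_K$, by (F4) and Theorem~\ref{thm:morita}. Pseudo-naturality with respect to $\Sp\to\D_\lZ$ identifies its tilting complex with $\Sigma^{-n}C(K)$.
\end{proof}

\section{Zero objects and bicartesian squares suffice}\label{sec:squares}

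In a bridge, the values on $B$ are colimits over posets which may be complicated. We now break these colimits into pushouts and the corresponding limits into pullbacks. Some care is needed, since every vertex added for the sake of one end must also be recoverable from the other end.

\begin{defn}\label{defn:elementary}
Let $A$ be a full subposet of a finite poset $\Khat$. An \textbf{elementary construction} of $\Khat$ from $A$ is a chain of full subposets
\[
A=K_0\subset K_1\subset\dots\subset K_r=\Khat,\qquad K_s=K_{s-1}\cup\{v_s\},
\]
with a choice of left or right Kan extension at each step. For each $s$, one of the following conditions is specified, and it is required to hold in every stable derivator for all diagrams obtained from $\D^A$ by these Kan extensions.
\begin{enumerate}
\item The value at $v_s$ is zero.
\item A given square $[1]\times[1]\to K_s$ is bicartesian. Here $v_s$ is the final corner for a left Kan extension and the initial corner for a right one, and the other three corners lie in $K_{s-1}$.
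\end{enumerate}
The three old corners in (ii) may coincide, in which case the step copies a value.
\end{defn}

An elementary construction gives a fully faithful morphism $\D^A\to\D^{\Khat}$. Its essential image consists exactly of the diagrams satisfying the specified conditions. Indeed, suppose inductively that the restriction of such a diagram to $K_{s-1}$ is in the image. The map comparing it on $K_s$ with the Kan extension of this restriction is invertible on $K_{s-1}$. It is also invertible at $v_s$, because both diagrams satisfy the $s$-th condition.

\begin{lem}\label{lem:MV}
Let $P$ be a finite poset and $L$ the poset of all its sieves under inclusion. Let $e\colon P\to L$ send $p$ to $\{p'\mid p'\leq p\}$. For every pointed derivator $\D$ and every $Y\in\D^P$, the diagram $e_!Y$ vanishes at $\emptyset$ and is cocartesian on each square with corners $U\cap U'$, $U$, $U'$ and $U\cup U'$.
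\end{lem}

\begin{proof}
The assertions are preserved by cocontinuous morphisms and can be checked pointwise in parameters. By (F3) we may therefore take $\D=\Top$ and $Y=p_!S^0$. Then $(e_!Y)_U$ is $S^0$ if $p\in U$, and is a point otherwise. In each of the squares, two parallel edges are identities.
\end{proof}

\begin{thm}\label{thm:squares}
Let $K$ be a reflection from $A$ to $B$. There is a finite poset $\Khat$ with an elementary construction from $A$ and one from $B$ which, for every stable derivator $\D$, have the same essential image $\D^{\Khat,\mathrm{ex}}$. The resulting equivalence
\[
\D^A\simeq\D^{\Khat,\mathrm{ex}}\simeq\D^B
\]
is isomorphic to $R_K$.
\end{thm}

\begin{proof}
Let $L$ be the poset of sieves in $P=A\cup Z$ under inclusion. Let $L'$ be the poset of cosieves in $Q=Z\cup B$ under reverse inclusion. For $k\in K$ put
\[
U_k=\{p\in P\mid p\leq k\}\in L,\qquad V_k=\{q\in Q\mid k\leq q\}\in L'.
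\]
These define monotone maps $K\to L$ and $K\to L'$, which restrict to full embeddings $P\to L$ and $Q\to L'$. Define $\Khat=L\sqcup L'$, where for $U\in L$ and $V\in L'$ we set
\[
U<V\quad\text{if and only if}\quad U\subseteq U_k\text{ and }V\subseteq V_k\text{ for some }k\in K.
\]
This is a partial order. It contains two copies of $Z$, one in $P\subseteq L$ and one in $Q\subseteq L'$. We build $\Khat$ from $A$ in four stages,
\[
A\subseteq P\subseteq L\subseteq L\cup Q\subseteq\Khat.
\]

\emph{First stage.} We take the right Kan extension to $P$. If the elements of $Z$ are added along a linear extension, then each step adds a zero object.

\emph{Second stage.} We take the left Kan extension to $L$, adding the missing sieves in order of cardinality. The empty sieve receives a zero object. Any other missing sieve $U$ has two distinct maximal elements $x$ and $y$, so it is the union of the smaller sieves $U\setminus\{x\}$ and $U\setminus\{y\}$. By Lemma~\ref{lem:MV} this step adds a pushout.

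\emph{Third stage.} We take the left Kan extension to $L\cup Q$. For $q\in Q$, the inclusion $V_q\subseteq V_k$ holds if and only if $k\leq q$. Hence $U_q$ is the greatest element of $L$ below $V_q$. So a diagram $X$ on $L\cup Q$ is left Kan extended from $L$ if and only if all maps $X_{U_q}\to X_{V_q}$ are invertible. Each step copies a value.

\emph{Fourth stage.} We take the right Kan extension to $\Khat$. No element of $L$ lies above an element of $L'$, so on $L'$ this is the right Kan extension from $Q$. By the dual of the second stage, each step adds a zero object or a pullback.

This is an elementary construction from $A$. Its image consists of the diagrams $X$ satisfying the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $X|_L$ is left Kan extended from $P$, and $X|_{L'}$ is right Kan extended from $Q$.
\item $X_{U_z}$ and $X_{V_z}$ vanish for all $z\in Z$.
\item $X_{U_b}\to X_{V_b}$ is invertible for all $b\in B$.
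\end{enumerate}
The definition of $\Khat$ is self-dual. The dual four stages therefore give an elementary construction from $B$, whose image is described by (a), (b) and
\begin{enumerate}
\item[(c$'$)] $X_{U_a}\to X_{V_a}$ is invertible for all $a\in A$.
\end{enumerate}

It remains to compare (c) and (c$'$) for a diagram $X$ satisfying (a) and (b). Let $X^0,X^1\in\D^K$ be its restrictions along $k\mapsto U_k$ and $k\mapsto V_k$. The relations $U_k<V_k$ give a map $\gamma\colon X^0\to X^1$.

An element of $P$ lies below $U_k$ in $L$ if and only if it lies below $k$ in $K$. By (a) and the pointwise formula, $X^0$ is left Kan extended from $P$. By (b) it vanishes on $Z$, so it lies in the image of $\lambda$. Dually, $X^1$ lies in the image of $\rho$. These two images coincide, by Proposition~\ref{prop:reflection} and Lemma~\ref{lem:adjoint}. On the common image, the restrictions to $A$ and to $B$ are equivalences. Thus $\gamma|_A$ is invertible if and only if $\gamma|_B$ is, which is the equivalence of (c$'$) and (c).

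Finally, if $X$ is constructed from $Y\in\D^A$, then $X^0\cong\lambda Y$. So $\gamma$ gives a natural isomorphism from $R_KY$ to $X^1|_B=X|_B$.
\end{proof}

Conversely, two elementary constructions with the same image define a strong stable equivalence, by (F2). Together with Theorem~\ref{thm:morita}, this proves Theorem~A.

\section{The fractionally Calabi--Yau property}\label{sec:CY}

We begin by writing the Serre functor of a finite poset $A$ as a reflection. Let $B$ be a second copy of $A$, and give
\[
Z=\{(c,d)\in A\times A\mid c\not\geq d\}
\]
the product order. Define a bridge by $a<(c,d)$ if $a\leq c$, by $(c,d)<b$ if $d\leq b$, and by placing all of $A$ below all of $B$.

If $a\geq b$ in the original poset, then $Z_{ab}$ is empty. Otherwise it is contracted by the zig-zag $(c,d)\geq(a,d)\leq(a,b)$. By Lemma~\ref{lem:kernel}, the kernel is the constant diagram $S^0$ on the pairs with $a\geq b$, extended by zero. Over a field $k$ this is the dual bimodule $(kA)^*$. Since $kA$ has finite global dimension, the derived Nakayama functor $(kA)^*\otimes^{\mathbf L}_{kA}-$ is an equivalence. By Proposition~\ref{prop:reflection} the bridge is a reflection. We call the resulting strong stable equivalence
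\[
\lS\colon\D^A\to\D^A
\]
the \textbf{Serre morphism}.

Recall from \cite{HI11} that $kA$ is \textbf{twisted fractionally Calabi--Yau} if $\lS^m(kA)\cong\Sigma^nkA$ as one-sided complexes, for some $m\geq1$ and some $n$. If $A$ is non-empty then $n\geq0$, because $\lS$ preserves connective objects.

\begin{thm}\label{thm:CY}
The following are equivalent for a non-empty finite poset $A$.
\begin{enumerate}
\item The algebra $\lF_pA$ is twisted fractionally Calabi--Yau for every prime $p$.
\item There are $m\geq1$ and $n\geq0$ such that $\lS^m\cong\Sigma^n\colon\D^A\to\D^A$ for every stable derivator $\D$.
\end{enumerate}
Suppose moreover that $|A|$ has the integral homology of a point, and that $\lS^m\cong\Sigma^n$ over every $\lF_p$ for one fixed pair $(m,n)$. Then \textup{(ii)} holds for this pair.
\end{thm}

\begin{proof}
Condition (ii) implies (i) by taking $\D=\D_{\lF_p}$. Assume (i), and write $P_a=a_!\lF_p$ for the indecomposable projective modules. Call a pair $(m,n)$ with $m\geq1$ \emph{good at $p$} if $\lS^mP_a\cong\Sigma^nP_a$ over $\lF_p$ for all $a$. By the Krull--Schmidt theorem, an autoequivalence which fixes $\lF_pA$ permutes the $P_a$. Passing to a power, we find for each prime $p$ a pair $(m_p,n_p)$ which is good at $p$.

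\emph{Step 1: some pair is good at all primes.} Let $M$ be the finite bimodule of $\Sigma^{-n}\lS^m$ on spectra. The pair $(m,n)$ is good at $p$ if and only if the following hold for homology with coefficients in $\lF_p$:
\begin{itemize}
\item the homology of $M(a,b)$ vanishes if $a\not\leq b$;
\item the homology of $M(a,a)$ is free of rank one and lies in degree zero;
\item $M(a,a)\to M(a,b)$ is a homology isomorphism if $a\leq b$.
\end{itemize}
All integral homology groups here are finitely generated, and almost all vanish. By the universal coefficient theorem, if the conditions hold over $\lF_p$ then they hold over $\lZ_{(p)}$, and hence modulo all but finitely many primes.

So each $(m_p,n_p)$ is good at almost all primes. Any two of these pairs are then good at a common prime, which forces the ratio $n_p/m_p$ to be independent of $p$. Take a common multiple $(m,n)$ of $(m_2,n_2)$ and of the pairs $(m_p,n_p)$ for the finitely many primes at which $(m_2,n_2)$ is not good. This pair is good at every prime.

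\emph{Step 2: for such a pair, $\Sigma^{-n}\lS^m$ is the twist by a spherical fibration.} By the conditions above and the Hurewicz theorem, $M(a,b)\simeq\sph$ for $a\leq b$, and $M(a,b)\simeq0$ otherwise. The maps $M(a,b)\to M(a,b')$ are equivalences for $a\leq b\leq b'$.

Now let $a'\leq a$. Over each $\lF_p$, the equivalence $\Sigma^{-n}\lS^m$ sends the non-zero map $P_a\to P_{a'}$ to a non-zero map between these same modules. Such a map is invertible at every $b\geq a$. Hence $M(a,b)\to M(a',b)$ is also an equivalence.

Thus $M$ is the extension by zero of a local system of spheres on the cosieve
\[
E=\{(a,b)\mid a\leq b\}\subseteq A\op\times A.
\]
The projection $E\to A$, $(a,b)\mapsto b$, is a homotopy equivalence by Quillen's Theorem~A. Indeed, its comma poset over $b_0$ is contracted by $(a,b)\leq(a,b_0)\geq(b_0,b_0)$. The local system is therefore pulled back from some $\xi\colon|A|\to BGL_1(\sph)$. This means that $M(a,b)\simeq A(a,b)_+\wedge\xi_b$ as bimodules. By (F5),
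\[
\Sigma^{-n}\lS^m\simeq\xi\wedge-\colon\Sp^A\to\Sp^A.
\]

\emph{Step 3: the twist has finite order.} The space $BGL_1(\sph)$ is a connected infinite loop space. Its homotopy groups are $\{\pm1\}$ and the positive stable stems, which are finite by Serre's theorem. Since $|A|$ is a finite complex, the group $[|A|,BGL_1(\sph)]$ is finite. If $d$ is the order of $\xi$, then $\lS^{md}\simeq\Sigma^{nd}$ on $\Sp^A$. Both sides are colimit constructions, so Proposition~\ref{prop:transfer} gives (ii).

For the last statement, the given pair is good at every prime, so Step~1 is not needed. If $|A|$ has the homology of a point, then $[|A|,BGL_1(\sph)]$ is trivial by the Atiyah--Hirzebruch spectral sequence, and $d=1$.
\end{proof}

The last statement applies to every poset with a least element. For the trivalent source it gives $\lS^3\cong\Sigma^2$ from the classical statement over fields, in agreement with \cite[\S9]{GS}. Now let $\mathrm{Tam}_r$ be the Tamari lattice of planar binary trees with $r$ inner vertices. Rognerud \cite{Rog21} proved that $\lS^{2r+2}\cong\Sigma^{r(r-1)}$ on its bounded derived category over any field. We obtain the following.

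\begin{cor}
For every stable derivator $\D$ and every $r\geq1$ there is an isomorphism
\[
\lS^{2r+2}\cong\Sigma^{r(r-1)}\colon\D^{\mathrm{Tam}_r}\to\D^{\mathrm{Tam}_r}.
\]
\end{cor}

\begin{thebibliography}{DJW21}

\bibitem[BM08]{BM08}
J.~A. Barmak and E.~G. Minian, \emph{Simple homotopy types and finite spaces}, Adv. Math. \textbf{218} (2008).

\bibitem[BGP73]{BGP73}
I.~N. Bernstein, I.~M. Gelfand and V.~A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Uspehi Mat. Nauk \textbf{28} (1973).

\bibitem[Cha23]{Cha23}
F.~Chapoton, \emph{Posets and fractional Calabi--Yau categories}, arXiv:2303.11656.

\bibitem[Cis08]{Cis08}
D.-C. Cisinski, \emph{Propri\'et\'es universelles et extensions de Kan d\'eriv\'ees}, Theory Appl. Categ. \textbf{20} (2008).

\bibitem[DJW21]{DJW21}
T.~Dyckerhoff, G.~Jasso and T.~Walde, \emph{Generalised BGP reflection functors via the Grothendieck construction}, Int. Math. Res. Not. (2021).

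\bibitem[Gro13]{Gro13}
M.~Groth, \emph{Derivators, pointed derivators and stable derivators}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem[G\v{S}]{GS}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting theory via stable homotopy theory}, J. Reine Angew. Math. \textbf{743} (2018).

\bibitem[G\v{S}16a]{GS16a}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting theory for trees via stable homotopy theory}, J. Pure Appl. Algebra \textbf{220} (2016).

\bibitem[G\v{S}16b]{GS16b}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Abstract representation theory of Dynkin quivers of type $A$}, Adv. Math. \textbf{293} (2016).

\bibitem[G\v{S}18]{GS18}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Abstract tilting theory for quivers and related categories}, Ann. K-Theory \textbf{3} (2018).

\bibitem[HI11]{HI11}
M.~Herschend and O.~Iyama, \emph{$n$-representation-finite algebras and twisted fractionally Calabi--Yau algebras}, Bull. Lond. Math. Soc. \textbf{43} (2011).

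\bibitem[Kle26]{Kle26}
M.~Kleinau, \emph{Cambrian lattices are fractionally Calabi--Yau via 2-cluster combinatorics}, arXiv:2603.23354.

\bibitem[Lad07]{Lad07}
S.~Ladkani, \emph{Universal derived equivalences of posets}, arXiv:0705.0946.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[PS16]{PS16}
K.~Ponto and M.~Shulman, \emph{The linearity of traces in monoidal categories and bicategories}, Theory Appl. Categ. \textbf{31} (2016).

\bibitem[Qui73]{Qui73}
D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[Ren09]{Ren09}
O.~Renaudin, \emph{Plongement de certaines th\'eories homotopiques de Quillen dans les d\'erivateurs}, J. Pure Appl. Algebra \textbf{213} (2009).

\bibitem[Ric91]{Ric91}
J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. (2) \textbf{43} (1991).

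\bibitem[Rog21]{Rog21}
B.~Rognerud, \emph{The bounded derived categories of the Tamari lattices are fractionally Calabi--Yau}, Adv. Math. \textbf{389} (2021).

\bibitem[SS03]{SS03}
S.~Schwede and B.~Shipley, \emph{Stable model categories are categories of modules}, Topology \textbf{42} (2003).

\bibitem[Tho79]{Tho79}
R.~W. Thomason, \emph{Homotopy colimits in the category of small categories}, Math. Proc. Cambridge Philos. Soc. \textbf{85} (1979).

\end{thebibliography}

\end{document}
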